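\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\square$\doendproof}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\title{Cutting and Coloring Confluent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that graphs with confluent drawings, although they may be dense, keep much of the structure of planar graphs. Any $k$ consecutive breadth-first layers of a confluent graph have mim-width $O(k)$. This gives an analogue of the planar separator theorem and, when a drawing is given, polynomial-time approximation schemes for independent set and dominating set. We also prove that the chromatic number of a confluent graph is bounded by a function of its clique number, and that its twin-width is bounded by a constant if the drawing is either \emph{strict} or \emph{outerplanar}.
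\end{abstract}

\section{Introduction}

A confluent drawing shows a graph as a crossing-free system of train tracks, in which two vertices are adjacent when a train can run from one to the other without reversing. Dickerson et al.~\cite{degm} introduced these drawings to extend planarity to dense graphs. Besides the planar graphs, they represent all interval graphs, all cographs, and all complements of trees. How much of the theory of planar graphs survives this extension? Planar graphs can be colored with few colors, have small separators~\cite{lt}, and admit approximation schemes for many hard problems~\cite{baker}. The usual proofs rely on sparsity or on an excluded minor, and confluent graphs have neither.

To be precise, a \emph{confluent drawing} is a finite plane graph whose nodes are divided into \emph{vertices} and \emph{junctions}, and whose edges, called \emph{arcs}, are smooth curves with a common tangent at each junction. A \emph{route} is a smooth walk that starts and ends at vertices and passes only through junctions in between. It may repeat arcs. Two distinct vertices are adjacent in the represented graph if a route joins them, and a graph represented in this way is \emph{confluent}. This is the definition used by Eppstein et al.~\cite{strict}; a variant counts only routes without self-intersections~\cite{degm,hui}. A drawing is \emph{strict}~\cite{strict} if no two vertices are joined by more than one route, no route returns to its starting vertex, and every arc lies on a route. It is \emph{outerplanar} if it lies in a disk with all vertices on the boundary, and its graph is then \emph{outerconfluent}.

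\paragraph{Contribution}
A cut through a confluent drawing may sever very many edges. However, the edges whose routes touch one fixed route have a simple structure, and we show that every drawing can be taken apart along few routes. From this and related arguments we obtain the following results.
\begin{itemize}
\item Any $k$ consecutive breadth-first layers of a confluent graph have mim-width at most $12k+20$. An $n$-vertex confluent graph has mim-width $O(\sqrt n)$.
\item Given a confluent drawing, maximum weight independent set and minimum weight dominating set have polynomial-time approximation schemes. If the drawing is outerplanar, both can be solved exactly in polynomial time.
\item A confluent graph with clique number $\omega$ can be colored with $2^{O(\omega)}$ colors. In particular, a constant number of colors suffices for all triangle-free confluent graphs. For outerconfluent graphs, $2\omega$ colors suffice.
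\item Strict confluent graphs have bounded twin-width, and so do outerconfluent graphs.
\end{itemize}

The earlier width bounds known to us concern restricted drawings in a disk. Tree-like drawings represent the distance-hereditary graphs~\cite{delta}, and F\"orster et al.~\cite{fgkn} bounded the clique-width of a larger tree-like family. The closest result is due to Eppstein~\cite{widths}, who showed that graphs with drawings that are \emph{both} strict and outerplanar have bounded twin-width but unbounded clique-width. By our last result, either assumption alone bounds the twin-width. They cannot both be dropped, because interval graphs have unbounded twin-width~\cite{tw2}. Outside the disk, F\"orster et al.\ proved that strict confluent graphs are string graphs. That inclusion does not give a coloring theorem, since triangle-free string graphs can have arbitrarily large chromatic number~\cite{pawlik}.

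\section{Preliminaries}

We write $u\simeq v$ if vertices $u$ and $v$ are equal or adjacent, and $N[v]=\{u : u\simeq v\}$. In a connected graph with a chosen root $r$, the \emph{layer} $L_i$ is the set of vertices at distance $i$ from $r$. In a disconnected graph we choose one root in each component. Deleting a vertex and its arcs from a drawing does not affect the routes between other vertices, so all our graph classes are closed under taking induced subgraphs.

We put each drawing into a normal form. First, delete all arcs and junctions that lie on no route between distinct vertices. Next, gather the arcs at each non-isolated vertex $v$ into one side of a new junction, and connect its other side to $v$ by a single arc. Finally, subdivide the remaining arcs by junctions so that the plane graph is simple. These steps preserve the represented graph, strictness, and outerplanarity. Two routes \emph{meet} if they have a common point. In normal form they then have a common junction.

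A \emph{state} is a junction together with one of the two directions of travel through it, and $\bar s$ denotes the state opposite to $s$. The \emph{state digraph} has an edge $s\to t$ if a train leaving a junction in state $s$ can follow one arc and arrive in state $t$. If $s\to t$ is an edge, then so is $\bar t\to\bar s$. Every state occurs on a route, so every walk in the state digraph can be extended at both ends to a route.

\begin{lemma}\label{lem:switch}
Let $P$ be a route from $u$ to $v$ and $Q$ a route from $x$ to $y$. If they share a state, then $u\simeq y$ and $x\simeq v$. If they contain opposite states, then $u\simeq x$ and $v\simeq y$. In particular, if $P$ and $Q$ meet, then each of their four ends is equal or adjacent to an end of the other route.
\end{lemma}

\begin{proof}
Follow one route up to the shared state and continue along the other. In the case of opposite states, reverse $Q$ first.
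\end{proof}

A \emph{chain graph} between disjoint sets $X$ and $Y$ is a bipartite graph with edge set $\{xy : x\in X,\ y\in Y,\ a(x)\le b(y)\}$, for some numbers $a(x)$ and $b(y)$. The next lemma adapts Thorup's description of reachability through a directed path~\cite{thorup}.

\begin{lemma}\label{lem:chain}
Let $P$ be a route in a confluent drawing of $G$, and let $X$ and $Y$ be disjoint sets of vertices. There are two chain graphs between $X$ and $Y$, both subgraphs of $G$, that together contain every $X$--$Y$ edge having a route that meets $P$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_m$ be the states of $P$. For a vertex $w$, let $\alpha(w)$ be the least $i$ such that a route starting at $w$ contains $s_i$, or $m+1$ if there is none. Let $\beta(w)$ be the greatest $i$ such that a route ending at $w$ contains $s_i$, or $0$ if there is none. If $\alpha(w)\le\beta(w')$, a train can run from $w$ onto $P$, along $P$, and off to $w'$, so $w\simeq w'$. Thus the conditions $\alpha(x)\le\beta(y)$ and $\alpha(y)\le\beta(x)$ define two chain subgraphs of $G$. A route between $x$ and $y$ that meets $P$ contains some $s_i$ in one of its two directions, and then one of these conditions holds.
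\end{proof}

We also need the nonplanarity of the Kuratowski graphs in a form that allows adjacent edges to overlap.

\begin{lemma}[van Kampen~\cite{vk}]\label{lem:vk}
For every continuous map from $K_5$ or $K_{3,3}$ to the plane, there are two edges without a common endpoint whose images intersect.
\end{lemma}

\section{Decomposing Confluent Graphs}

A \emph{decomposition} of a graph is a tree of maximum degree three whose leaves are the vertices of the graph. Each edge of the tree splits the vertices into two sets $X$ and $Y$. The decomposition has \emph{width} at most $t$ if, for each such cut, the $X$--$Y$ edges form a union of at most $t$ chain graphs. The \emph{mim-width}~\cite{vatshelle} is defined similarly, from the largest induced matching in the bipartite graph of $X$--$Y$ edges. A chain subgraph contains at most one edge of such a matching, so a decomposition of width $t$ shows that the mim-width is at most $t$. Decompositions of separate components can be joined without increasing the width. We therefore assume that $G$ is connected and has at least two vertices.

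\subsection{A Spanning Tree of the Drawing}

For each vertex $v\in L_i$ with $i\ge1$, choose a route from $v$ to a neighbor in $L_{i-1}$, and call it a \emph{tether of level $i$}. We want to merge the tethers into a tree in which each path to the root follows only a few routes per level. The difficulty is that tethers can meet while running in opposite directions, so a path that changes from one to another need not be smooth. We avoid this by first cutting each tether into three pieces.

Number the strongly connected components of the state digraph by distinct integers that never increase along an edge. Let $h(s)$ be the number of the component of $s$. As in the algorithm of Aspvall et al.\ for 2-satisfiability~\cite{apt}, we compare each state with its opposite. Put $\delta(s)=h(s)-h(\bar s)$, and call $s$ \emph{rising}, \emph{flat}, or \emph{falling} according to whether $\delta(s)$ is positive, zero, or negative. Every edge $s\to t$ satisfies
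\begin{equation}\label{eq:monotone}
h(s)\ge h(t)\qquad\text{and}\qquad h(\bar t)\ge h(\bar s),
\end{equation}
so $\delta(s)\ge\delta(t)$. Hence each route consists of rising states, then flat states, then falling states, where any of the three pieces may be empty. A junction has either one rising and one falling state, or two flat states in the same component.

We grow a tree $T$ from the root $r$. To \emph{attach} a walk whose last node is already in $T$, follow it until it first reaches $T$, erase its loops, and add the resulting path to $T$. For $i=1,2,\dots$, \emph{round $i$} consists of three phases. Each phase processes all tethers of level $i$ before the next phase begins.
\begin{enumerate}
\item \emph{Falling phase.} Attach the part of each tether from its first falling state onward, if it has such a state.
\item \emph{Flat phase.} Attach the part of each tether from its first flat state onward, if it has such a state.
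\item \emph{Rising phase.} Attach each whole tether.
\end{enumerate}
After round $i$ the tree contains $L_i$, so the walks of the next round end in the tree, as required. A \emph{final round} collects the remaining junctions. For each of them, take a route through one of its non-rising states, and discard the part before that state. Then apply the falling and flat phases to these walks. The result is a spanning tree $T$ of the drawing. A \emph{root path} is the path in $T$ from a node to $r$.

\begin{lemma}\label{lem:tree}
The junctions of a root path that were added in any one phase lie on a single route. If the phase is not flat, this route can be chosen to contain the arcs from these junctions to their parents in $T$.
\end{lemma}

\begin{proof}
A parent is never added in a later phase than its child, so these junctions form a subpath $z_1,\dots,z_m$, listed toward the root. The arc from $z_j$ to its parent was traversed, in that direction, by a walk attached in this phase. That walk visits junctions in states of the type of the phase until it comes to a node that was in $T$ before the phase began. It therefore leaves $z_j$ in a state of this type and, if $j<m$, it also arrives at $z_{j+1}$ in a state of this type.

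A junction has at most one rising and at most one falling state. So in a rising or falling phase the subpath is smooth, including the arc from $z_m$ to its parent, and it extends to a route.

For an edge $s\to t$ between flat states, (\ref{eq:monotone}) gives $h(s)=h(t)$. So in a flat phase all states of $z_1,\dots,z_m$ lie in one strongly connected component. Some walk in the state digraph visits all of them, and this walk extends to a route.
\end{proof}

\subsection{Cuts of Small Width}

We now cut along the fundamental cycles of $T$, as is done for planar graphs in~\cite{dmw,lt}.

\begin{theorem}\label{thm:layers}
In a confluent graph, the subgraph induced by any $k$ consecutive layers has a decomposition of width at most $12k+20$. It can be constructed from a confluent drawing in polynomial time.
\end{theorem}

\begin{proof}
Add auxiliary edges to the plane graph of the drawing until it is a triangulation. The duals of the edges outside $T$ form a tree $T^*$ of maximum degree three. Each vertex $v$ of $G$ has degree one in $T$, so it is incident to an edge $e_v$ of the triangulation outside $T$. Subdivide the dual of $e_v$ and hang a leaf labeled $v$ from the new node. Let $U=L_i\cup\dots\cup L_{i+k-1}$. Our decomposition is the smallest subtree containing the leaves labeled by $U$.

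Consider one of its cuts $(X,Y)$. If one side is a single vertex, the cut is a star, which is a chain graph. Otherwise the cut comes from a piece of the dual of an edge $e\notin T$. Let $C$ be the cycle in $T+e$. If a vertex $v$ is not on $C$, then $e_v$ lies on the same side of $C$ as $v$. So, apart from vertices on $C$, the sets $X$ and $Y$ lie on opposite sides of $C$, and every route from $X$ to $Y$ contains a node of $C$. If this node is a vertex, then both the route and $C$ contain its unique arc. In every case, the route contains a junction on the root path of one of the two ends of $e$.

Suppose this junction was added in round $j$. Then the route meets a tether whose ends lie in $L_j$ and $L_{j-1}$. By Lemma~\ref{lem:switch}, both of these ends are equal or adjacent to vertices of $U$, so $i\le j\le i+k$. Including the final round, only $3(k+1)+2$ phases are possible. By Lemma~\ref{lem:tree}, the junctions from these phases on the two root paths are covered by $6k+10$ routes. Every route from $X$ to $Y$ meets one of them, and Lemma~\ref{lem:chain} covers the cut by $12k+20$ chain subgraphs.

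The layers, the tethers, the numbering $h$, and the trees $T$ and $T^*$ can all be computed in time polynomial in the size of the drawing.
\end{proof}

\begin{corollary}\label{cor:sqrt}
Every $n$-vertex confluent graph has a decomposition of width at most $7\sqrt n+20$. Every outerconfluent graph has one of width at most $32$.
\end{corollary}

\begin{proof}
Let $q=\lceil\sqrt{n/12}\,\rceil$. The layers in some residue class modulo $q$ contain at most $n/q$ vertices. After deleting them, each component lies in $q-1$ consecutive layers, so the remaining graph has width at most $12(q-1)+20$. Reinserting a vertex adds at most one star to each cut. The total is at most $2\sqrt{12n}+20$.

Given an outerplanar drawing, place a new root outside the disk and join it to every vertex by its own arc. The original graph is then a single layer.
\end{proof}

The orders of growth in $k$ and in $n$ are optimal already for square grids. There, a chain subgraph has a bounded number of edges, while every decomposition of an $m\times m$ grid has a cut with $\Omega(m)$ edges.

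\begin{corollary}\label{cor:labels}
The vertices of an $n$-vertex confluent graph can be given labels of $O(\log^2n)$ bits such that adjacency is a fixed function of the two labels. Hence there are at most $2^{O(n\log^2n)}$ confluent graphs on $n$ vertices.
\end{corollary}

\begin{proof}
Two consecutive layers have a decomposition of width $44$. Some cut of it has at most two thirds of the vertices on each side. Split there, and recurse on the decompositions induced on the two sides. Each vertex takes part in $O(\log n)$ cuts. For each of them it records its side and its numbers in the $44$ chain graphs, which can be taken to be integers between $1$ and $n$. It also records its layer. Two vertices in equal or consecutive layers can then be tested for adjacency at the first cut that separates them.
\end{proof}

\subsection{Algorithms}

Dynamic programming on decompositions of small mim-width is due to Belmonte and Vatshelle~\cite{bv} and Bui-Xuan et al.~\cite{btv}. We include the short argument for the weighted problems that we need. All weights are nonnegative.

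\begin{lemma}\label{lem:dp}
Given a decomposition of width $t$, we can find in time $n^{O(t)}$ a heaviest independent set, and a lightest set of permitted vertices that dominates a given set of targets.
\end{lemma}

\begin{proof}
For a cut $(X,Y)$, the \emph{trace} of a subset of one side is its set of neighbors on the other side. In each chain graph, one member of the subset is adjacent to all of the subset's neighbors. So each trace is the trace of at most $t$ vertices, and the $n^{O(t)}$ traces can be listed.

Root the decomposition, and let $X$ be the set of vertices below a node. For the first problem, store for each trace $A\subseteq Y$ a heaviest independent subset of $X$ with trace $A$. For the second, store for each pair of traces $A\subseteq Y$ and $B\subseteq X$ a lightest permitted subset of $X$ that has trace $A$ and dominates the targets in $X\setminus B$.

If the node has children with vertex sets $X_1$ and $X_2$, compute its entries by trying all unions of a set stored for $X_1$ and a set stored for $X_2$. To see that this suffices, take an optimal set $S$ for an entry and replace each $S\cap X_i$ by the stored set with the same trace. For domination, if $B$ is the trace of $R\subseteq Y$, use the entry whose second index is the trace of $R\cup(S\setminus X_i)$ on $X_i$. The replacement preserves feasibility and does not worsen the weight.
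\end{proof}

The shifting technique of Baker~\cite{baker} now applies.

\begin{theorem}\label{thm:algorithms}
Given a confluent drawing of an $n$-vertex graph, and after polynomial preprocessing, we can
\begin{enumerate}
\item[(a)] approximate maximum weight independent set within a factor $1-\varepsilon$, and minimum weight dominating set within a factor $1+\varepsilon$, in time $n^{O(1/\varepsilon)}$;
\item[(b)] test for an independent set or a dominating set of size $k$ in time $n^{O(\sqrt k)}$;
\item[(c)] solve both weighted problems exactly in polynomial time, if the drawing is outerplanar.
\end{enumerate}
\end{theorem}

\begin{proof}
For $q\ge2$ there are $q$ ways, called shifts, to group the layers into blocks of $q$ consecutive layers, allowing empty layers at the two ends. Call the first and last layers of a block its \emph{border}. Each vertex lies in a border for exactly two shifts. So for some shift the borders carry at most a $2/q$ fraction of an optimal solution. We try all shifts.

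For (a), let $q=\lceil2/\varepsilon\rceil$. For independent set, delete the borders and solve each block exactly, by Theorem~\ref{thm:layers} and Lemma~\ref{lem:dp}. For dominating set, dominate each block optimally using the block and its two neighboring layers, and take the union of these sets. The optimal solution restricts to a feasible solution of each subproblem, and only its border vertices are used twice.

For (b), let $q=\lceil\sqrt k\,\rceil+1$ and guess the at most $2\sqrt k$ solution vertices in the borders. A vertex outside the borders has all its neighbors in its own block. So the rest of the solution can be optimized in each block separately.

Part (c) follows from Corollary~\ref{cor:sqrt} and Lemma~\ref{lem:dp}.
\end{proof}

\section{Coloring Confluent Graphs}

Coloring a graph layer by layer is a classical method, used for instance by Gy\'arf\'as for circle graphs~\cite{gyarfas}. For outerplanar drawings one application is enough.

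\begin{theorem}\label{thm:outercolor}
An outerconfluent graph with clique number $\omega$ can be colored with $2\omega$ colors.
\end{theorem}

\begin{proof}
Assume that the graph is connected, and order its vertices along the boundary, starting at the root. Let $x<z<y$ be vertices of $L_i$ with $x$ adjacent to $y$. A shortest path from $z$ to the root avoids $x$ and $y$, so the ends of one of its edges alternate with $x$ and $y$ around the disk. The route of that edge meets the route of $xy$. By Lemma~\ref{lem:switch}, neither of its ends lies in a layer before $L_{i-1}$. It is therefore the first edge of the path, and by the same lemma $z$ is adjacent to $x$ or $y$.

Thus non-adjacency, directed along the boundary, is a partial order on $L_i$. Its antichains are cliques, so by Dilworth's theorem $L_i$ is a union of $\omega$ independent sets. Use one set of $\omega$ colors for the even layers and another for the odd layers.
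\end{proof}

For general drawings we apply the method three times. Let $M_0$ be a component of $G$. For $j=1,2,3$, fix a root $r_j$ in $M_{j-1}$, and let $M_j$ be a component of the subgraph induced by one layer of $G[M_{j-1}]$. We call the sets $M_3$ that arise in this way \emph{cells}. They partition the vertices of $G$.

\begin{lemma}\label{lem:packing}
No cell of a confluent graph $G$ contains three vertices whose closed neighborhoods in $G$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $b_1,b_2,b_3\in M_3$ are such vertices. Let $d_j$ be the distance from $r_j$ to $M_j$ in $G[M_{j-1}]$. Then $d_j\ge2$, since otherwise $r_j$ would lie in all three neighborhoods. Let $Z_j$ be the union of the layers $0,\dots,d_j-2$ of $G[M_{j-1}]$. No vertex of $Z_j$ is equal or adjacent to a vertex of $M_j$.

For $j,s\in\{1,2,3\}$, let $Q_{js}$ be a shortest path from $r_j$ to $b_s$ in $G[M_{j-1}]$. Its last two vertices lie in $N[b_s]$, and all its other vertices lie in $Z_j$. Replacing the edges of these nine paths by routes gives a continuous map from $K_{3,3}$ to the plane. By Lemma~\ref{lem:vk}, there are edges $e\in Q_{js}$ and $f\in Q_{kt}$, with $j<k$ and $s\ne t$, whose routes meet.

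Both ends of $f$ lie in $M_{k-1}\subseteq M_j$. By Lemma~\ref{lem:switch}, $e$ has no end in $Z_j$. So $e$ is the last edge of $Q_{js}$, and $b_s$ is equal or adjacent to an end of $f$. But the ends of $f$ lie in $Z_k\cup N[b_t]$, which is disjoint from $N[b_s]$. This is a contradiction.
\end{proof}

To turn this packing bound into a small dominating set, we use a theorem on hypergraphs that has served the same purpose in other graph classes~\cite{bousquet}. Call a family of sets \emph{pair-shattered} if every two of its members have a common element that lies in no other member.

\begin{lemma}[Ding, Seymour, and Winkler~\cite{dsw}]\label{lem:dsw}
Let $\lambda\ge2$. Suppose a finite family of nonempty sets has at most $\nu$ pairwise disjoint members, and has no pair-shattered subfamily with more than $\lambda$ members. Then some set of at most $11\lambda^2(\lambda+\nu+3)\binom{\lambda+\nu}{\nu}^2$ elements meets every member.
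\end{lemma}

The other hypothesis of this theorem holds in every confluent graph. We prove this in Appendix~\ref{app:shatter} by counting crossings.

\begin{lemma}\label{lem:shatter}
A pair-shattered family of closed neighborhoods in a confluent graph has at most $62$ members.
\end{lemma}

\begin{theorem}\label{thm:color}
There is a constant $C$ such that every confluent graph with clique number $\omega$ can be colored with $C^{\omega-1}$ colors.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:dsw} to the closed neighborhoods of the vertices in a cell. By Lemmas~\ref{lem:packing} and~\ref{lem:shatter} we may take $\nu=2$ and $\lambda=62$. So each cell is contained in the union of $c$ closed neighborhoods, for an absolute constant $c$.

Put $C=16c$ and use induction on $\omega$; the case $\omega=1$ is trivial. The neighbors of a vertex induce a confluent graph with clique number at most $\omega-1$. Hence a cell can be colored with $c(C^{\omega-2}+1)\le2cC^{\omega-2}$ colors.

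Give each cell one of eight types, according to the parities of the three layers that define it. Two adjacent vertices of the same type lie in the same layer of $G$, and hence in the same set $M_1$. By the same argument they lie in the same $M_2$ and in the same $M_3$. So distinct cells of one type can share their colors, and $16cC^{\omega-2}=C^{\omega-1}$ colors suffice.
\end{proof}

Unlike in Theorem~\ref{thm:outercolor}, no linear bound is possible here, even for strict drawings. Let $H_0$ be a single vertex. Obtain $H_k$ from a five-cycle by replacing each vertex with a copy of $H_{k-1}$ and each edge with a complete bipartite graph. By induction, $H_k$ together with a universal vertex has a strict drawing. Indeed, take a planar drawing of the six-vertex wheel in normal form. Replace each rim vertex by the drawing for $H_{k-1}$, splicing the arc of the rim vertex to the arc of that drawing's universal vertex, and deleting these two vertices. The graph $H_k$ has $5^k$ vertices, and its largest cliques and independent sets have size $2^k$. It therefore needs at least $(5/2)^k\ge\omega^{1.32}$ colors.

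\section{Twin-Width}

The \emph{twin-width}~\cite{tw1} of a graph is the least $d$ for which its vertices can be merged into a single cluster, two clusters at a time, so that each cluster is always partly but not completely joined to at most $d$ others. We use it through the following result on \emph{ordered graphs}, that is, graphs with a linear order on their vertices.

\begin{lemma}[Bonnet et al.~\cite{tw4}]\label{lem:small}
If a class of ordered graphs is closed under induced subgraphs and has $2^{O(m)}$ non-isomorphic members with $m$ vertices, then it has bounded twin-width. A merge sequence of bounded width for a member of the class can be found in polynomial time.
\end{lemma}

Eppstein~\cite{widths} applied this lemma to the boundary order of strict outerplanar drawings. He counted them using two facts. A strict drawing with $m$ vertices has $O(m)$ arcs once its two-arc junctions are suppressed~\cite{strict}, and there are $2^{O(m)}$ planar maps with $m$ edges~\cite{tutte}. We use the same facts. A drawing in the plane has no boundary order, but the tree $T$ provides a substitute.

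\begin{theorem}\label{thm:strict}
Strict confluent graphs have bounded twin-width.
\end{theorem}

\begin{proof}
It suffices to consider a connected graph $G$ with at least two vertices. Construct $T$ from a strict drawing of $G$. There are no flat states, because a flat state lies on a cycle of the state digraph, and a route through it could be lengthened by going around this cycle. Order the vertices by layer. Within a layer, order them as they are encountered on a tour around the plane tree $T$, starting at $r$. By Lemma~\ref{lem:small} it is enough to show that, over all such $G$, sets of $m$ vertices induce only $2^{O(m)}$ different ordered graphs.

First let $S$ be a set of $m$ vertices in $L_i\cup L_{i+1}$. Let $T_S$ be the union of their root paths, and let $H$ be the union of $T_S$ and the routes of the edges of $G[S]$. This is a connected plane graph. We claim that it has $O(m)$ arcs after its two-arc junctions are suppressed. Call a junction \emph{old} if it was added to $T$ before round $i$.

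An old junction lies on a tether with an end in a layer before $L_{i-1}$. By Lemma~\ref{lem:switch}, it is not on the route of any edge of $G[S]$. So all arcs of $H$ at old junctions belong to $T_S$. This tree has at most $m+1$ leaves, and hence the old junctions of degree at least three have total degree $O(m)$.

The other junctions of $T_S$ were added in the rising and falling phases of rounds $i$ and $i+1$. By Lemma~\ref{lem:tree}, these junctions and the arcs to their parents are covered by at most $4m$ routes. The routes also cover the arcs to their children in $T_S$: a child is either another such junction, or a vertex whose arc lies on every route through its parent. Let $S^+$ consist of $S$ and the ends of these routes, so $|S^+|\le9m$. The routes of the edges of $G[S^+]$ form a strict drawing, which contains every arc of $H$ at a junction that is not old. By the linear bound on strict drawings, the junctions of this kind with degree at least three also have total degree $O(m)$. This proves the claim.

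Now label the suppressed map. At each end of an arc, record whether the arc belongs to $T_S$, whether it belongs to a route of an edge of $G[S]$, and on which side of its junction it lies. Mark the root, the vertices of $S\cap L_i$, and those of $S\cap L_{i+1}$. The labeled map determines both $G[S]$ and the order on $S$. There are $2^{O(m)}$ such labeled maps.

Finally, let $S$ be any set of $m$ vertices. For each two consecutive members of $S$, record whether their layers are equal, consecutive, or further apart. There are at most $3^m$ possibilities. Together with the ordered graphs on the nonempty sets $S\cap(L_i\cup L_{i+1})$, this determines the ordered graph on $S$. These sets have total size at most $2m$, so the number of possibilities is again $2^{O(m)}$.
\end{proof}

It follows that, given a strict drawing, any first-order property of its graph can be tested in fixed-parameter time, with the length of the formula as the parameter~\cite{tw1}. It also follows that for strict drawings the bound of Theorem~\ref{thm:color} can be replaced by a polynomial in $\omega$~\cite{bourneuf}.

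For outerplanar drawings that are not strict, the linear bound on the number of arcs fails. In Appendix~\ref{app:outer} we replace counting by forbidden configurations and prove the following.

\begin{theorem}\label{thm:outer}
Outerconfluent graphs have bounded twin-width.
\end{theorem}

\section{Conclusions}

Separators, layered approximation schemes, and a coloring theorem all extend from planar graphs to confluent graphs, and bounded twin-width extends to the strict ones. Two limitations remain. The algorithms of Theorem~\ref{thm:algorithms} need a drawing as input, and we do not know whether they can do without one. And Theorem~\ref{thm:color} has a very large constant and an exponential dependence on $\omega$, whereas our lower bound is only $\omega^{1.32}$. Can every confluent graph be colored with polynomially many colors in its clique number?

\appendix

\section{Pair-Shattered Neighborhoods}\label{app:shatter}

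\begin{proof}[of Lemma~\ref{lem:shatter}]
Let $N[b_1],\dots,N[b_m]$ be pair-shattered, with $m\ge6$. For $i\ne j$, let $w_{ij}=w_{ji}$ lie in $N[b_i]$ and $N[b_j]$ and in none of the other sets. Let $P_{ij}$ be a route from $w_{ij}$ to $b_i$, omitted if these two vertices coincide. Map $K_m$ to the plane by sending vertex $i$ to $b_i$ and edge $ij$ along $P_{ij}\cup P_{ji}$. Say that two edges of $K_m$ \emph{cross} if they have no common endpoint and their images intersect.

Suppose that $P_{ij}$ meets $P_{kl}$, where all four indices differ. If they shared a state, Lemma~\ref{lem:switch} would give $w_{ij}\simeq b_k$, which is false. So they contain opposite states.

Suppose next that $P_{ij}$ meets both $P_{kl}$ and $P_{st}$, where all six indices differ. By symmetry, assume that along $P_{ij}$ the meeting with $P_{kl}$ comes no earlier than the meeting with $P_{st}$. A train can then start at $w_{kl}$, follow $P_{kl}$, run backward along $P_{ij}$, and continue forward along $P_{st}$ to $b_s$. This contradicts $w_{kl}\notin N[b_s]$.

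Hence the edges that cross $ij$ along $P_{ij}$ pairwise share an endpoint. They form a star or a triangle on the other $m-2$ vertices, so there are at most $m-3$ of them. The same holds along $P_{ji}$. The number of crossing pairs is therefore at most $\binom m2(m-3)$.

By Lemma~\ref{lem:vk}, every five vertices of $K_m$ span a crossing pair, and each pair is spanned by $m-4$ sets of five vertices. Thus
\[
\binom m5\le\binom m2(m-3)(m-4),
\]
which simplifies to $m\le62$.
\end{proof}

\section{Twin-Width of Outerconfluent Graphs}\label{app:outer}

Order the vertices of an outerplanar drawing along the boundary, starting anywhere. If the ends of two edges alternate around the disk, their routes meet and Lemma~\ref{lem:switch} applies.

\begin{lemma}\label{lem:three}
Let $U$ and $W$ be disjoint intervals of the boundary, and let $u_1<u_2<u_3$ be vertices in $U$. Neither of the following can occur.
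\begin{enumerate}
\item[(i)] The vertices $u_1$ and $u_3$ are adjacent, and some $w\in W$ is adjacent to $u_2$ but to neither $u_1$ nor $u_3$.
\item[(ii)] The vertex $u_2$ is adjacent to neither $u_1$ nor $u_3$, it has a neighbor $w'\in W$, and some $w\in W$ is adjacent to $u_1$ and $u_3$ but not to $u_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the edges $u_2w$ and $u_1u_3$ alternate, but $w$ is adjacent to neither end of $u_1u_3$. In (ii), the edge $u_2w'$ alternates with $u_1w$ or with $u_3w$, but $u_2$ is adjacent to none of $u_1,u_3,w$. Both cases contradict Lemma~\ref{lem:switch}.
\end{proof}

\begin{lemma}\label{lem:octahedron}
An outerplanar drawing cannot have six vertices in the cyclic order $a,c,c',b,a',b'$ whose only non-adjacent pairs are $aa'$, $bb'$, and $cc'$.
\end{lemma}

\begin{proof}
Let $R$ be a route from $a$ to $b$, with states $s_1,\dots,s_m$. Let $P$ be a route from $c$ to $b'$, and $P'$ a route from $c'$ to $a'$. Both meet $R$. By Lemma~\ref{lem:switch}, $P$ contains some $s_i$, because $b\not\simeq b'$. Similarly $P'$ contains some $\bar s_j$, because $a\not\simeq a'$. If $i\le j$, a train can follow $P$, then $R$, and then $P'$ backward, from $c$ to $c'$. So $j<i$. Consequently $s_i$ can be reached from each of $c$, $a$, and $a'$.

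From $s_i$, the route $R$ continues to $b$ and $P$ continues to $b'$. From $\bar s_j$, the reverse of $R$ continues to $a$ and $P'$ continues to $a'$. Since $a,b,a',b'$ occur in this cyclic order, one of the first two continuations shares a junction with one of the last two. Let $t$ and $t'$ be their respective states there.

If $t=t'$, this state can be reached from both $a$ and $a'$, and it leads to one of them. Then $a\simeq a'$. If $t=\overline{t'}$, a route starting at $c$ and a route starting at $c'$ contain opposite states. Then $c\simeq c'$. Both conclusions are false.
\end{proof}

Bonnet et al.~\cite{tw4} determined the minimal classes of ordered graphs with unbounded twin-width. For a permutation $\pi$ of $\{1,\dots,m\}$, take vertices $a_1<\dots<a_m<b_1<\dots<b_m$. Make each half a clique or an independent set, and join $a_i$ to $b_j$ according to one of the six rules
\[
\pi(i)=j,\quad \pi(i)\ne j,\quad \pi(i)\le j,\quad \pi(i)\ge j,\quad i\le\pi^{-1}(j),\quad i\ge\pi^{-1}(j).
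\]
Fixing the rule and the types of the two halves, and letting $m$ and $\pi$ vary, gives $24$ families. One more family consists of the inversion graphs, on vertices $1<\dots<m$, in which $i<j$ are adjacent when $\pi(i)>\pi(j)$. Their theorem states that a class of ordered graphs that is closed under induced subgraphs and has unbounded twin-width contains one of these $25$ families.

\begin{proof}[of Theorem~\ref{thm:outer}]
The ordered graphs of outerplanar drawings are closed under induced subgraphs. We show that each of the $25$ families has a member that is not among them.

For the rule $\pi(i)=j$, a half that is a clique gives configuration (i) of Lemma~\ref{lem:three}. If both halves are independent, choose $\pi$ so that two edges alternate, contrary to Lemma~\ref{lem:switch}.

For the rule $\pi(i)\ne j$, an independent half gives configuration (ii). If both halves are cliques, the family contains the graph of Lemma~\ref{lem:octahedron}, with halves $(c',b,a')$ and $(b',a,c)$.

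For the other four rules, the vertices of one half have distinct, nested, nonempty neighborhoods in the other half, and $\pi$ can arrange them in any order. If that half is a clique, give the middle one of three vertices the largest neighborhood, to obtain (i). If it is independent, give the middle one the smallest neighborhood, to obtain (ii).

Finally, the inversion graph of $(2,4,1,3)$ has the alternating edges $\{1,3\}$ and $\{2,4\}$, but vertex $1$ is adjacent to neither $2$ nor $4$. This contradicts Lemma~\ref{lem:switch}.
\end{proof}

\end{document}
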